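\documentclass{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fp}[1]{\mathbf{F}_{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pj}{\mathcal{P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\hahn}[1]{#1(\!(t^{\Gamma})\!)}

\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Patching without excision for the fiber of the cyclotomic trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove Dundas and Kittang's conjecture that the fiber of the cyclotomic
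trace sends fiber squares of exact categories to homotopy cartesian squares,
and answer their question about squares of rings satisfying Milnor's patching
theorem. In every characteristic we construct a homotopy cartesian square $\A$
of fields over which vector spaces patch, and for which the cube
$$K(\A)\to TC(\A)$$
is not homotopy cartesian after completion at any prime. The obstruction is
infinite in every positive degree.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Projective modules can be glued. Write $\Pj(A)$ for the category of finitely
generated projective modules over a ring $A$, and let
$$
\A=\left\{\begin{CD}
A^0@>>>A^1\\@VVV@VV{f^1}V\\A^2@>>{f^2}>A^{12}
\end{CD}\right\}
$$
be a cartesian square of rings. If $f^1$ is surjective, Milnor's theorem
\cite[\S2]{Milnor} says that base change
\begin{equation}\label{eq:patch}
\Pj(A^0)\to\Pj(A^1)\times_{\Pj(A^{12})}\Pj(A^2)
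\end{equation}
is an equivalence. The target is the category of pairs of modules together
with an isomorphism over $A^{12}$.

Higher K-theory does not inherit this property, as Swan showed \cite{Swan}.
The defect is, however, visible to the cyclotomic trace. Let $F$ be the
profinitely completed homotopy fiber of $K\to TC$. Following Corti\~nas'
rational result \cite{Cortinas}, Geisser and Hesselholt \cite{GH06} proved that
$F(\A)$ is homotopy cartesian when $f^1$ is surjective, and Dundas and Kittang
\cite{DK} extended this to connective ring spectra. Land and Tamme
\cite[Theorem B]{LT} later obtained excision for every homotopy cartesian square
of connective ring spectra for which
$\pi_0(A^1\otimes_{A^0}A^2)\to\pi_0A^{12}$ is an isomorphism.

The functor \eqref{eq:patch} is an equivalence for many squares in which no map
is surjective \cite{Landsburg}. Let us call $\A$ a \emph{patching square} if it
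is homotopy cartesian as a square of ring spectra and \eqref{eq:patch} is an
equivalence of exact categories. In the introduction of \cite{DK}, Dundas and
Kittang raise the question of whether Milnor's theorem by itself forces $F(\A)$
to be homotopy cartesian. They conjecture more generally that the fiber of the
trace turns fiber squares of exact categories into homotopy cartesian squares.
Squares of fields are a natural test. They are the setting of Harbater and
Hartmann's patching over fields \cite{HH}, where Mayer--Vietoris sequences in
Galois cohomology are known for function fields of curves over complete
discretely valued fields \cite{HHK}. The corresponding question in K-theory is
taken up in \cite{McFaddin}.

We show that patching alone gives no such sequences. Let $H(\A)$ be the
homotopy pullback of $F(A^1)\to F(A^{12})\leftarrow F(A^2)$. For a prime $\ell$
put
$$
e_n(\A;\ell)=\operatorname{coker}\big(\pi_n(F(A^0)/\ell)\to\pi_n(H(\A)/\ell)\big).
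$$
These groups vanish when $F(\A)$ is homotopy cartesian.

\begin{theo}\label{thm:main}
Let $p$ be zero or a prime. There is a field $A^{12}$ of characteristic $p$
with two subfields $A^1$ and $A^2$ of index two such that, with
$A^0=A^1\cap A^2$,
\begin{enumerate}
\item the square $\A$ of inclusions is a patching square, and
\item the group $e_n(\A;\ell)$ is infinite for every prime $\ell$ and every
$n\geq1$.
\end{enumerate}
In particular, the cube $K(\A)\to TC(\A)$ is not homotopy cartesian after
completion at any prime, including $p$.
\end{theo}

The conjecture thus fails already for semisimple abelian categories, and
discarding a finite range of degrees does not repair it. The result is a
negative one only. It produces no new squares satisfying excision, and it says
nothing about squares of finitely generated algebras.

The idea is as follows. A field with an automorphism $\sigma$ gives a square for
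which patching means that all linear $\sigma$-difference equations can be
solved. For a field of Hahn series this holds as soon as it holds in the residue
field and the operators $\sigma^m-1$ are invertible on the value group
$\Gamma$. But K-theory also sees the exterior powers of $\Gamma$, and on these
$\sigma-1$ is far from surjective. We make this precise in proposition
\ref{prop:hahn}, and then deduce theorem \ref{thm:main} by enlarging the group
generated by $\sigma$ to a dihedral group.

\begin{ex}\label{ex:quillen}
Let $k=\overline{\mathbf F}_p$, let $\sigma$ be the Frobenius, and consider
$$
\begin{CD}
\Fp p@>>>k\\@VVV@VV{(1,1)}V\\k@>>{(1,\sigma)}>k\times k.
\end{CD}
$$
This is a patching square by Lang's theorem \cite{Lang}. For $\ell\neq p$,
Quillen's calculation \cite{Quillen} says that the cofiber of
$F(\Fp p)/\ell\to H(\A)/\ell$ has a single nonzero homotopy group, a copy of
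$\Z/\ell$ in degree $-1$. So excision fails here, but the failure disappears on
connective covers. Replacing $k$ by a suitable field of Hahn series leaves the
corner $\Fp p$ unchanged and creates an infinite obstruction in each positive
degree. We calculate it completely in example \ref{ex:complete}.
\end{ex}

\begin{remark}
Several ingredients are borrowed. Hahn fields with an automorphism that rescales
the value group come from the model theory of valued difference fields, where
linear equations are solved by the same successive approximation as below; see
Azg{\i}n \cite{Azgin} and Pal \cite{Pal}. Adjoining generic fundamental matrices
is standard in difference Galois theory. The residue in lemma \ref{lem:wild} is
modelled on those of Kato \cite{Kato}. Lemma \ref{lem:tame} is a standard
consequence of the norm residue theorem; see \cite{Feld} for general henselian
valued fields.
\end{remark}

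\subsection{Plan}
In section \ref{sec:suff} we state proposition \ref{prop:hahn}, which gives
conditions on the residue field of a Hahn field ensuring that the associated
square patches and violates excision, and we prove the patching part. Section
\ref{sec:symbols} treats the K-theoretic part. In section \ref{sec:fields} we
pass to squares of fields and prove theorem \ref{thm:main}.

\subsection{Conventions}
As in \cite{DK}, K-theory is nonconnective. This makes no difference here, since
all rings to which we apply $F$ are finite products of fields. We write
$F_n(A;\ell)=\pi_n(F(A)/\ell)$, and use the following two descriptions, both
natural in the field $A$.

If $\ell$ is invertible in $A$, then $TC(A)/\ell$ is contractible and
$F_n(A;\ell)=K_n(A;\Z/\ell)$.

If $A$ has characteristic $\ell$, then by the theorems of Geisser--Levine
\cite{GL} and Geisser--Hesselholt \cite{GH99}, in the form given in
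\cite[section 4]{CMM},
$$
F_n(A;\ell)\cong\tilde\nu^{\,n+2}(A).
$$
Here $\tilde\nu^{\,j}(A)$ is the quotient of the absolute differential forms
$\Omega^j_A$ by the subgroup generated by the exact forms and the forms
$(f^\ell-f)\dlog y_1\cdots\dlog y_j$.

Given $n\geq1$, put $j=n+1$ in the first case and $j=n+3$ in the second. Units
$a_1,\dots,a_j$ of $A$ then determine a \emph{symbol}
$$
\langle a_1,\dots,a_j\rangle\in F_{n+1}(A;\ell),
$$
the class of $\{a_1,\dots,a_j\}$ or of $\dlog a_1\cdots\dlog a_j$ respectively.
Symbols vanish if $A$ is algebraically closed in the first case, and if $A$ is
perfect in the second.

For any square $\A$, the Mayer--Vietoris boundary map of $H(\A)$ induces a
homomorphism $\partial\colon F_{n+1}(A^{12};\ell)\to e_n(\A;\ell)$, natural in
$\A$.

\section{Sufficient conditions on the residue field}
\label{sec:suff}

A \emph{difference field} is a field $L$ with an automorphism $\sigma$, and
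$L^\sigma$ is its fixed field. We call $L$ a \emph{Lang field} if every
$g\in\GL_r(L)$, for every $r$, has the form $h^{-1}\sigma(h)$ with
$h\in\GL_r(L)$. To a difference field we attach the square
$$
\A(L)=\left\{\begin{CD}
L^\sigma@>>>L\\@VVV@VV{(1,1)}V\\L@>>{(1,\sigma)}>L\times L
\end{CD}\right\}.
$$
Since $F$ preserves finite products, $H(\A(L))$ is the homotopy fiber of
$1-\sigma$ on $F(L)$. Hence there are exact sequences
\begin{equation}\label{eq:wang}
0\to F_{n+1}(L;\ell)_\sigma\to\pi_n(H(\A(L))/\ell)\to F_n(L;\ell)^\sigma\to0,
\end{equation}
where the subscript denotes coinvariants. For $a\in F_{n+1}(L;\ell)$ put
$\partial_\sigma a=\partial(a,0)$. This is the image of the class of $a$ under
the first map of \eqref{eq:wang}, and $\partial(a,b)=\partial_\sigma(a-b)$.

Fix a transcendental real number $\tau>1$, and let
$$
\Gamma=\Z[\tau^{\pm1},(\tau^m-1)^{-1}\mid m\geq1]\subseteq\mathbf R,
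$$
considered as an ordered abelian group. For a field $k$, the Hahn field
$\hahn k$ consists of the series $y=\sum_{\gamma\in\Gamma}y_\gamma t^\gamma$ with
coefficients in $k$ and well-ordered support. The valuation $v(y)$ is the least
element of the support. If $k$ is a difference field, then so is $\hahn k$, with
$$
\sigma\Big(\sum y_\gamma t^\gamma\Big)=\sum\sigma(y_\gamma)t^{\tau\gamma}.
$$

\begin{prop}\label{prop:hahn}
Let $k$ be a Lang field and $L=\hahn k$. Then $L$ is a Lang field,
$L^\sigma=k^\sigma$, and $\A(L)$ is a patching square. Let moreover $\ell$ be a
prime, and assume that either
\begin{enumerate}
\item[(a)] $k$ is algebraically closed of characteristic different from $\ell$,
or
\item[(b)] $k$ is perfect of characteristic $\ell$, and $X^\ell-X-1$ has no root
in $k$.
\end{enumerate}
Then for each $n\geq1$ the elements
$\partial_\sigma\langle t^{\gamma_1},\dots,t^{\gamma_j}\rangle$, with
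$\gamma_i\in\Gamma$, generate an infinite subgroup of $e_n(\A(L);\ell)$.
\end{prop}

The first assertions follow from the three lemmas below. The last is proved in
section \ref{sec:symbols}.

\begin{lemma}\label{lem:patch}
Let $\A$ be a square of finite products of fields, with $A^0$ a field. If
\eqref{eq:patch} is an equivalence of categories, then $\A$ is a patching
square.
\end{lemma}

\begin{proof}
All base change functors are exact, so the target of \eqref{eq:patch} is an
abelian category in which exactness is checked componentwise. It is equivalent
to $\Pj(A^0)$, so all its short exact sequences split, and the equivalence is
one of exact categories. Comparing endomorphisms of the unit object
$(A^1,A^2,1)$ shows that $\A$ is cartesian. For $z\in A^{12}$, the free modules
of rank two glued by
$\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ form an extension of
the unit object by itself. A splitting exhibits $z$ as an element of
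$f^1(A^1)+f^2(A^2)$. So $A^1\oplus A^2\to A^{12}$ is onto, and $\A$ is homotopy
cartesian.
\end{proof}

By an \emph{operator} over a difference field $L$ we mean a nonzero expression
$P=a_0+a_1\sigma+\dots+a_r\sigma^r$ with $a_i\in L$, acting on $L$.

\begin{lemma}\label{lem:lang}
A difference field $L$ is a Lang field if and only if every operator is
surjective on $L$ and every operator with $a_0a_r\neq0$ and $r\geq1$ has a
nonzero root. If $L$ is a Lang field, then $\A(L)$ is a patching square.
\end{lemma}

\begin{proof}
A \emph{difference module} is a finite dimensional $L$-vector space with a
$\sigma$-semilinear bijection. Equivalently, it is a finite dimensional left
module over the skew Laurent polynomial ring $R=L[\sigma^{\pm1}]$. In terms of
matrices, the Lang condition says that every difference module has a basis of
fixed vectors, that is, is a sum of copies of the simple module $L$.

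If $a_0a_r\neq0$, then $R/RP$ has dimension $r$, and
$$
\Hom_R(R/RP,L)=\ker P,\qquad\Ext^1_R(R/RP,L)=L/PL.
$$
Any operator is such a $P$ composed with a power of $\sigma$. This proves that
the two conditions hold in a Lang field. Conversely, assume that they hold.
Since $R$ is a principal left ideal domain, each simple difference module has
the form $R/RP$ with $a_0a_r\neq0$ and $r\geq1$. It has a nonzero map to $L$,
and so is isomorphic to $L$. As $\Ext^1_R(L,L)=L/(\sigma-1)L=0$, induction on
the length shows that $L$ is a Lang field.

For the square $\A(L)$, an object of the target of \eqref{eq:patch} consists of
two vector spaces with a linear and a semilinear isomorphism between them. So
the target is the category of difference modules. The functor
$L\otimes_{L^\sigma}-$ is fully faithful because $\Hom_R(L,L)=L^\sigma$, and it
is essentially surjective when $L$ is a Lang field. Now apply lemma
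\ref{lem:patch}.
\end{proof}

\begin{lemma}\label{lem:hahn}
If $k$ is a Lang field, then $L=\hahn k$ is a Lang field with fixed field
$k^\sigma$.
\end{lemma}

\begin{proof}
The support of a fixed series is well-ordered and stable under multiplication by
$\tau^{\pm1}$. The orbit of any $\gamma\neq0$ contains an infinite decreasing
sequence, so the support is contained in $\{0\}$. Thus $L^\sigma=k^\sigma$.

We check the conditions of lemma \ref{lem:lang}. Let $P=\sum a_i\sigma^i$ be an
operator over $L$. With $i$ ranging over the indices for which $a_i\neq0$, put
$$
\mu(\gamma)=\min_i\,(v(a_i)+\tau^i\gamma).
$$
This is an increasing bijection $\Gamma\to\Gamma$, with inverse
$\beta\mapsto\max_i\tau^{-i}(\beta-v(a_i))$. Let $P_\gamma$ be the operator
$\sum\bar a_i\sigma^i$ over $k$, where $\bar a_i$ is the leading coefficient of
$a_i$ and the sum is over the indices attaining the minimum. If
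$v(y)\geq\gamma$, then $v(Py)\geq\mu(\gamma)$, and the coefficient of
$t^{\mu(\gamma)}$ in $Py$ is $P_\gamma(y_\gamma)$.

We claim that for $b\neq0$ the equation $Py=b$ has a solution with
$v(y)\geq\mu^{-1}(v(b))$. We construct it by transfinite recursion. Suppose that
$c_\alpha\in k$ and strictly increasing $\gamma_\alpha\in\Gamma$ have been chosen
for $\alpha<\lambda$, and that the partial sums
$y^{(\alpha)}=\sum_{\alpha'<\alpha}c_{\alpha'}t^{\gamma_{\alpha'}}$ satisfy
$$
v(b-Py^{(\alpha+1)})>\mu(\gamma_\alpha)\qquad\text{for all }\alpha<\lambda.
$$
Since $v(y^{(\lambda)}-y^{(\alpha+1)})>\gamma_\alpha$, we also have
$v(b-Py^{(\lambda)})>\mu(\gamma_\alpha)$ for all $\alpha<\lambda$. If
$Py^{(\lambda)}=b$ we are done. If not,
$\gamma_\lambda=\mu^{-1}(v(b-Py^{(\lambda)}))$ exceeds every earlier
$\gamma_\alpha$. As $P_{\gamma_\lambda}$ is surjective on $k$, we can choose
$c_\lambda$ such that $P_{\gamma_\lambda}(c_\lambda)$ is the leading coefficient
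of $b-Py^{(\lambda)}$, and the recursion continues. It must stop since $\Gamma$
is countable. The first exponent is $\mu^{-1}(v(b))$, which proves the claim.

Now suppose that $a_0a_r\neq0$ and $r\geq1$. The number
$$
\gamma=\max_{i>0,\ a_i\neq0}\frac{v(a_0)-v(a_i)}{\tau^i-1}
$$
lies in $\Gamma$, and the minimum defining $\mu(\gamma)$ is attained both at $0$
and at some $i>0$. So $P_\gamma$ has a root $c\neq0$ in $k$, and
$v(P(ct^\gamma))>\mu(\gamma)$. By the claim there is a $z$ with
$Pz=P(ct^\gamma)$ and $v(z)>\gamma$. Then $ct^\gamma-z$ is a nonzero root of
$P$.
\end{proof}

\section{Symbols and coinvariants}
\label{sec:symbols}

Fix a prime $\ell$ and put $V=\Gamma/\ell\Gamma$. Every polynomial over
$\Fp\ell$ with nonzero constant term divides some $\tau^m-1$, so $V$ is the
rational function field $\Fp\ell(\tau)$. Let $\Lambda^jV$ be its exterior power
over $\Fp\ell$, and let $T$ be the automorphism that multiplies each factor by
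$\tau$.

\begin{lemma}\label{lem:wedge}
For $j\geq1$ the $\Fp\ell[T^{\pm1}]$-module $\Lambda^jV$ is torsion free. For
$c\in\Fp\ell^\times$, the cokernel of $T-c$ on $\Lambda^jV$ is zero if $j=1$ and
infinite if $j\geq2$.
\end{lemma}

\begin{proof}
Antisymmetrization embeds $\Lambda^jV$ in $V^{\otimes j}$. The latter is a
subring of $\Fp\ell(\tau_1,\dots,\tau_j)$, on which $T$ is multiplication by
$\tau_1\cdots\tau_j$. This proves the first statement, and the case $j=1$ is
clear.

Let $j\geq2$. The element $c/(\tau_1\cdots\tau_{j-1})$ is transcendental over
$\Fp\ell$. Substituting it for $\tau_j$ therefore defines a ring map
$V^{\otimes j}\to\Fp\ell(\tau_1,\dots,\tau_{j-1})$, and this map kills the image
of $T-c$. For $m\geq j-1$, it sends
$1\wedge\tau\wedge\dots\wedge\tau^{j-2}\wedge\tau^m$ to the determinant of
$(\tau_a^e)$, where $1\leq a\leq j$ and $e\in\{0,\dots,j-2,m\}$. After the
substitution this is a Laurent polynomial of degree at most $m$ in $\tau_1$. The
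terms of degree $m$ are those in which $\tau_1$ had exponent $m$ and $\tau_j$
had exponent $0$. Their sum is
$$
\pm\tau_1^m\det(\tau_a^e)_{2\leq a\leq j-1,\ 1\leq e\leq j-2}\neq0.
$$
So the images for different $m$ are linearly independent.
\end{proof}

We first consider primes different from the characteristic. Recall that if $k$
is algebraically closed and $m$ is invertible in $k$, then $K_n(k;\Z/m)$ is
cyclic of order $m$ for even $n\geq0$ and zero otherwise
\cite[section VI.1]{Weibel}.

\begin{lemma}\label{lem:tame}
Let $k$ be an algebraically closed difference field of characteristic different
from $\ell$, and let $L=\hahn k$. Multiplication by the symbols
$\{t^{\gamma_1},\dots,t^{\gamma_j}\}$ induces an isomorphism
$$
\bigoplus_{j\geq0}\Lambda^jV\otimes K_{n-j}(k;\Z/\ell)\cong K_n(L;\Z/\ell),
$$
under which $\sigma$ corresponds to $T\otimes\sigma$.
\end{lemma}

\begin{proof}
Let $m$ be a power of $\ell$. We have $\{t^\gamma,t^\gamma\}=\{t^\gamma,-1\}$,
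and $-1$ is divisible in $k^\times$, so these symbols act trivially on K-theory
with finite coefficients. The group $\Gamma$ is a union of free abelian groups.
By the fundamental theorem of K-theory, multiplication therefore gives
$$
\Lambda^*\Gamma\otimes K_*(k;\Z/m)\cong K_*(k[\Gamma];\Z/m).
$$
It remains to show that $K(k[\Gamma])\to K(L)$ is an equivalence modulo $\ell$.
It suffices to do so modulo $m=\ell^4$, where the Moore spectrum has a good
multiplication.

The group $L^\times$ is the product of $t^\Gamma$, $k^\times$ and the units with
leading term $1$. The last two factors are $\ell$-divisible, the last by the
binomial series. So $\Lambda^*\Gamma/m\to K^M_*(L)/m$ is onto. The valuation
provides a left inverse, since $v(a)\wedge v(1-a)=0$ for $a\neq0,1$.

For a field $L$ containing a primitive $m$th root of unity, the norm residue
theorem \cite{Voevodsky} identifies the $E_2$-term of the motivic spectral
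sequence with $(K^M_*(L)/m)[\beta]$, where $\beta$ is the Bott element. This
ring is generated by permanent cycles, so
$K_*(L;\Z/m)\cong(K^M_*(L)/m)[\beta]$; see \cite[section VI.4]{Weibel}. Since
$K_*(k;\Z/m)=\Z/m[\beta]$, the result follows.
\end{proof}

At the characteristic we use a residue. Put $\wp(x)=x^\ell-x$.

\begin{lemma}\label{lem:wild}
Let $k$ be a difference field of characteristic $\ell$, and let $L=\hahn k$.
There is a homomorphism
$$
\rho\colon\tilde\nu^{\,j}(L)\to\Lambda^jV\otimes k/\wp k
$$
satisfying $\rho\sigma=(T\otimes\sigma)\rho$ and sending
$\dlog t^{\gamma_1}\cdots\dlog t^{\gamma_j}$ to
$\bar\gamma_1\wedge\dots\wedge\bar\gamma_j\otimes1$, where $\bar\gamma$ is the
class of $\gamma$ in $V$.
\end{lemma}

\begin{proof}
Let $W=\Lambda^*V\otimes k$, and let $\Phi$ be the ring endomorphism of $W$
induced by the Frobenius of $k$. The Hahn series with coefficients in $W$ form a
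strictly graded commutative differential graded algebra, with $L$ in degree zero
and differential
$$
\delta\Big(\sum w_\gamma t^\gamma\Big)=\sum(\bar\gamma\wedge w_\gamma)t^\gamma.
$$
So it receives a map from $\Omega^*_L$, which we write as
$\omega\mapsto\sum\omega_\gamma t^\gamma$. The constant term
$\omega\mapsto\omega_0$ is equivariant, kills exact forms, and has the required
value on $\dlog t^{\gamma_1}\cdots\dlog t^{\gamma_j}$.

We claim that every product $\omega=\dlog y_1\cdots\dlog y_j$ satisfies
\begin{equation}\label{eq:cartier}
\omega_{\ell\gamma}=\Phi(\omega_\gamma)\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
Suppose first that $\omega=\dlog y$. A linear form $\lambda\colon V\to\Fp\ell$
gives a derivation $D=\lambda\delta$ of $L$, which multiplies the coefficient of
$t^\gamma$ by $\lambda(\bar\gamma)$. Thus $D^\ell=D$. Put $u=Dy/y$. We have the
identity of operators $(D+u)^\ell=D^\ell+D^{\ell-1}(u)+u^\ell$, and
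$D+u=y^{-1}Dy$ as an operator. Evaluating at $1$ gives
$u=D^{\ell-1}(u)+u^\ell$. Comparing coefficients of $t^{\ell\gamma}$ we get
$u_{\ell\gamma}=u_\gamma^\ell$. As this holds for every $\lambda$,
\eqref{eq:cartier} follows for $j=1$.

Next, let $\omega$ and $\omega'$ be closed forms satisfying \eqref{eq:cartier},
and consider the finite sum
$$
(\omega\omega')_{\ell\gamma}=\sum_{\alpha+\beta=\ell\gamma}\omega_\alpha\omega'_\beta.
$$
Closedness gives $\bar\alpha\wedge\omega_\alpha=0$ and
$\bar\beta\wedge\omega'_\beta=0$, and here $\bar\beta=-\bar\alpha$. If
$\bar\alpha\neq0$, both $\omega_\alpha$ and $\omega'_\beta$ are therefore
multiples of $\bar\alpha$, and their product is zero. In the remaining terms
$\alpha$ and $\beta$ are divisible by $\ell$, and these terms add up to
$\Phi((\omega\omega')_\gamma)$. The claim follows by induction on $j$.

For $f\in L$ and such a product $\omega$ we now have
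$$
(f^\ell\omega)_0=\sum_\alpha f_\alpha^\ell\,\omega_{-\ell\alpha}
=\Phi\big((f\omega)_0\big).
$$
Hence the constant term of $(f^\ell-f)\omega$ lies in
$\Lambda^jV\otimes\wp k$, and the constant term induces the desired map $\rho$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:hahn}]
By lemmas \ref{lem:lang} and \ref{lem:hahn}, only the last assertion remains.
Note that $j\geq2$ in both cases. The symbols
$\langle t^{\gamma_1},\dots,t^{\gamma_j}\rangle$ define an equivariant map
$\Lambda^jV\to F_{n+1}(L;\ell)$, and we first show that the induced map
\begin{equation}\label{eq:coinv}
(\Lambda^jV)_T\to F_{n+1}(L;\ell)_\sigma
\end{equation}
is injective.

In case (a), $\Lambda^jV$ is an equivariant direct summand of $F_{n+1}(L;\ell)$
by lemma \ref{lem:tame}. In case (b), the class of $1$ spans a trivial submodule
$\Fp\ell\subseteq k/\wp k$. For an $\Fp\ell[T^{\pm1}]$-module $N$, the
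coinvariants of $\Lambda^jV\otimes N$ are
$\Lambda^jV\otimes_{\Fp\ell[T^{\pm1}]}N$, with the action on $N$ inverted. This
is an exact functor of $N$, since $\Lambda^jV$ is torsion free, hence flat, by
lemma \ref{lem:wedge}. So
$(\Lambda^jV)_T\to(\Lambda^jV\otimes k/\wp k)_{T\otimes\sigma}$ is injective. By
lemma \ref{lem:wild} this map factors through \eqref{eq:coinv}.

By lemma \ref{lem:wedge} and \eqref{eq:wang}, the symbols thus generate an
infinite subgroup of $\pi_n(H(\A(L))/\ell)$. It is enough to see that the image
of $F_n(L^\sigma;\ell)$ in this group is finite. Since $L^\sigma=k^\sigma$, that
map factors through $\pi_n(H(\A(k))/\ell)$, and we apply \eqref{eq:wang} to $k$.
In case (a), the groups $K_*(k;\Z/\ell)$ are finite in each degree. In case (b),
$F_n(k;\ell)$ and $F_{n+1}(k;\ell)$ vanish because $k$ is perfect.
\end{proof}

\begin{ex}\label{ex:complete}
Let $k=\overline{\mathbf F}_p$ with its Frobenius, $L=\hahn k$ and $\ell\neq p$.
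The initial corner of the patching square $\A(L)$ is $\Fp p$. If $C$ is the
cofiber of $F(\Fp p)/\ell\to H(\A(L))/\ell$, then $\pi_{-1}C\cong\Z/\ell$, and
$$
\pi_nC\cong\bigoplus_{\substack{j\geq2,\ i\geq0\\ j+2i=n+1}}
\Lambda^jV/(p^iT-1)\Lambda^jV\qquad\text{for }n\neq-1.
$$
Indeed, the Frobenius acts on $K_{2i}(k;\Z/\ell)\cong\Z/\ell$ as multiplication
by $p^i$. By lemma \ref{lem:tame}, the homotopy groups of the cofiber of
$K(k)/\ell\to K(L)/\ell$ are sums of groups $\Lambda^jV$ with $j\geq1$, on which
$\sigma-1$ acts as $p^iT-1$. By lemma \ref{lem:wedge} these maps are injective,
and bijective for $j=1$. Hence the cofiber of $H(\A(k))/\ell\to H(\A(L))/\ell$
has the displayed homotopy groups, which vanish for $n\leq0$. The group in
degree $-1$ comes from example \ref{ex:quillen}.
\end{ex}

\section{Squares of fields and the dihedral group}
\label{sec:fields}

Call a Lang field \emph{admissible} if it has characteristic zero, or if it is
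perfect of characteristic $p>0$ and contains no root of $X^p-X-1$. Theorem
\ref{thm:main} will follow from proposition \ref{prop:hahn} and the next result.

\begin{prop}\label{prop:dihedral}
In every characteristic there are a field $E$ with automorphisms $\sigma$ and
$s$ satisfying $s^2=1$ and $s\sigma s=\sigma^{-1}$, an admissible Lang field
$k$, and an embedding $\iota\colon E\to\hahn k$ commuting with $\sigma$, such
that
\begin{enumerate}
\item $(E,\sigma)$ is a Lang field,
\item $s$ acts nontrivially on $E^\sigma$, and
\item for each $\gamma\in\Gamma$ there is an $x^\gamma\in E$ with
$\iota(x^\gamma)=t^\gamma$ and $\iota(sx^\gamma)\in k$.
\end{enumerate}
\end{prop}

We need a supply of Lang fields.

\begin{lemma}\label{lem:closure}
Every difference field has an algebraically closed Lang extension. It has an
admissible Lang extension, provided that in characteristic $p>0$ it contains no
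root of $X^p-X-1$.
\end{lemma}

\begin{proof}
For each invertible matrix $g$ over the field, adjoin a matrix $X_g$ of
indeterminates of the same size and put $\sigma(X_g)=X_gg$. This extends
$\sigma$ to an automorphism, and $g=X_g^{-1}\sigma(X_g)$. Then extend $\sigma$ to
the algebraic closure for the first statement, or to the perfect closure for the
second. Repeat these two steps countably many times and take the union. Neither
a purely transcendental extension nor a perfect closure creates a root of a
separable polynomial over the prime field.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:dihedral}]
We construct increasing sequences of fields $E_i$ with automorphisms $\sigma$
and $s$ satisfying the two relations, admissible Lang fields $k_i$, and
compatible embeddings $\iota\colon E_i\to L_i=\hahn{k_i}$ commuting with
$\sigma$.

Let $E_0$ be the fraction field of the group algebra of $\Gamma\times\Gamma$ over
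the prime field. Write its monomials as $x^\gamma y^\delta$, and put
$$
\sigma(x^\gamma y^\delta)=x^{\tau\gamma}y^{\delta/\tau},\qquad
s(x^\gamma y^\delta)=x^\delta y^\gamma.
$$
The subfield generated by the $y^\delta$ is a union of purely transcendental
extensions of the prime field. By lemma \ref{lem:closure} it has an admissible
Lang extension $k_0$. Put $\iota(x^\gamma y^\delta)=y^\delta t^\gamma$. This
defines an embedding $E_0\to L_0$ and gives (3).

Given $E_i$, adjoin for each invertible matrix $g$ over $E_i$ two matrices $X_g$
and $X'_g$ of indeterminates of the same size, and call the resulting field
$E_{i+1}$. Let $s$ interchange $X_g$ and $X'_g$, and put
$$
\sigma(X_g)=X_g\,g,\qquad\sigma(X'_g)=X'_g\,(s\sigma^{-1}g)^{-1}.
$$
Both $s\sigma s$ and $\sigma^{-1}$ send $X_g$ to $X_g(\sigma^{-1}g)^{-1}$ and
$X'_g$ to $X'_g\,s(g)$, so the relations continue to hold.

Each new matrix $X$ satisfies $\sigma(X)=Xg_X$ for an invertible matrix $g_X$
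over $E_i$. Since $L_i$ is a Lang field by lemma \ref{lem:hahn}, there is an
invertible matrix $h_X$ over $L_i$ with $\sigma(h_X)=h_X\iota(g_X)$. For each
$X$, adjoin to $k_i$ a matrix $Y_X$ of indeterminates fixed by $\sigma$, and let
$k_{i+1}$ be an admissible Lang extension of the result. Put
$$
\iota(X)=Y_Xh_X.
$$
The entries of the $Y_X$ are algebraically independent over $L_i$ inside
$L_{i+1}$, as one sees by comparing coefficients of each $t^\gamma$. Since the
$h_X$ are invertible, so are the entries of the $Y_Xh_X$. Hence $\iota$ extends
to an embedding $E_{i+1}\to L_{i+1}$, and it commutes with $\sigma$.

Let $E$ and $k$ be the unions of the $E_i$ and of the $k_i$. Then $k$ is an
admissible Lang field, and (1) holds by construction. For
$g=1\in\GL_1(E_0)$, the element $X_g$ is fixed by $\sigma$ and moved by $s$,
which gives (2).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
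Take $E$, $k$ and $\iota$ as in proposition \ref{prop:dihedral}. Both $s$ and
$s'=s\sigma$ are nontrivial involutions, and $ss'=\sigma$. Let $A^{12}=E$, and
let $A^1$ and $A^2$ be the fixed fields of $s$ and $s'$. They have index two.
Their intersection $A^0$ is the fixed field of $s$ on $E^\sigma$, so
$E^\sigma/A^0$ is a quadratic Galois extension.

By Galois descent, the target of \eqref{eq:patch} is the category of finite
dimensional $E$-vector spaces $M$ with two involutions $S$ and $S'$, semilinear
over $s$ and $s'$ respectively. The map $\varphi=SS'$ makes $M$ a difference
module. Since $E$ is a Lang field, $M=E\otimes_{E^\sigma}M^\varphi$. As
$S\varphi S=\varphi^{-1}$, the involution $S$ preserves $M^\varphi$, and Galois
descent for $E^\sigma/A^0$ gives
$$
M=E\otimes_{A^0}\{m\in M\mid Sm=S'm=m\}.
$$
Thus taking fixed vectors is inverse to \eqref{eq:patch}, and $\A$ is a patching
square by lemma \ref{lem:patch}.

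Now let $\ell$ be a prime and $n\geq1$. If $\ell=p$, put $k'=k$. Otherwise let
$k'$ be an algebraically closed Lang extension of $k$, as in lemma
\ref{lem:closure}. Then proposition \ref{prop:hahn} applies to $L=\hahn{k'}$,
and we regard $\iota$ as an embedding in $L$. There is a map of squares
$\A\to\A(L)$ given by $\iota$ on $A^0$, $A^1$ and $A^2$, and by
$$
z\mapsto(\iota z,\iota sz)
$$
on $A^{12}$. To see that it commutes with the structure maps, note that $s$ is
the identity on $A^1$ and agrees with $\sigma=ss'$ on $A^2$.

For $\gamma_1,\dots,\gamma_j\in\Gamma$, the induced homomorphism
$e_n(\A;\ell)\to e_n(\A(L);\ell)$ sends
$\partial\langle x^{\gamma_1},\dots,x^{\gamma_j}\rangle$ to
$$
\partial_\sigma\big(\langle t^{\gamma_1},\dots,t^{\gamma_j}\rangle
-\langle\iota sx^{\gamma_1},\dots,\iota sx^{\gamma_j}\rangle\big).
$$
The second symbol has entries in $k'$, where all symbols vanish. By proposition
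\ref{prop:hahn}, the image of $e_n(\A;\ell)$ in $e_n(\A(L);\ell)$ is therefore
infinite, and so is $e_n(\A;\ell)$.
\end{proof}

\begin{remark}
At primes $\ell\neq p$ the functor $F/\ell$ agrees with $K/\ell$ on all the rings
involved. So the square of theorem \ref{thm:main} has no Mayer--Vietoris
sequence in K-theory with coefficients $\Z/\ell$ either. Since $A^0$ is a field,
patching says exactly that $\GL_r(A^{12})=\GL_r(A^1)\GL_r(A^2)$ for all $r$. A
Mayer--Vietoris theorem for higher K-theory in the setting of \cite{HH} must
therefore use more than this factorization property.
\end{remark}

\end{document}
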